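\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\lk}{{\rm lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{Tunnel numbers of hyperbolic knots are hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP--hard to determine the tunnel number of a knot in
$S^3$ from a diagram, even when the knot is known to be hyperbolic.
Specifically, there is a universal constant $\epsilon>0$ such that it
is NP--hard to approximate the tunnel number within a factor of
$1+\epsilon$. The same is true of the Heegaard genus of a closed
hyperbolic 3--manifold. Our knots are obtained from an augmented link
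by long Dehn fillings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A diagram determines a knot, so in principle it determines every
invariant of the knot complement. We would like to know how much work
is needed to extract these invariants. In this paper we consider one of
the most basic, the tunnel number.

For hyperbolic knots, Lackenby gave an algorithm to compute the tunnel
number \cite{lackenby:algorithm}. In the other direction, several
problems in low dimensional topology are known to be NP--hard. Agol,
Hass and Thurston proved this for the genus of a knot in an arbitrary
3--manifold \cite{aht}. For links in $S^3$ with many components, it has
been proved for Thurston complexity \cite{lackenby:hard}, unlinking
number \cite{mrst, kt} and crossing number \cite{mss}. A recent list of
such results appears in \cite{tt}.

The work closest to ours is that of Bachman, Derby-Talbot and Sedgwick,
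who proved that computing the Heegaard genus of a 3--manifold is
NP--hard \cite{bds}. Their manifolds are assembled along incompressible
tori, in a pattern prescribed by a Boolean formula. Thus they are
neither hyperbolic nor knot complements. As far as we know, the
question has remained open for each of these two classes.

Our result settles both cases. Before stating it, we recall the
definitions.

\begin{define}
A \emph{Heegaard surface} for a compact orientable 3--manifold is a
closed surface dividing it into two compression bodies. Boundary
components of the manifold may lie on either side. The least genus of
such a surface is the \emph{Heegaard genus}. The \emph{tunnel number}
$t(K)$ of a knot $K$ is the least number of arcs that must be attached
to $K$ to make the exterior a handlebody. It is one less than the
Heegaard genus of the exterior of $K$.
\end{define}

\begin{theorem}\label{thm:main}
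There is a universal constant $\epsilon>0$ such that the following
problem is NP--hard. Given a diagram of a hyperbolic knot $K$ in $S^3$
and a positive integer $T$, distinguish the case $t(K)=T$ from the case
$t(K)>(1+\epsilon)T$. In particular, deciding whether $t(K)\leq T$ is
NP--hard.
\end{theorem}

\begin{theorem}\label{thm:closed}
It is NP--hard to compute the Heegaard genus of a triangulated closed
orientable hyperbolic 3--manifold, or to approximate it within some
fixed factor greater than one.
\end{theorem}

Our proof follows the strategy used by Purcell to bound the volumes of
highly twisted knots \cite{purcell:volumes}. She estimates the volume
of an augmented link, shows that many crossings in a twist region force
a Dehn filling slope to be long, and carries the estimate across the
filling. We do the same for Heegaard genus, using a theorem of Futer
and Purcell \cite{fp:heegaard} for the last step. It is essential that
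these estimates are explicit, since we can afford only polynomially
many crossings.

As in \cite{bds}, truth values are recorded by the way tori are placed
relative to a Heegaard surface. Here the tori surround the components
of a split union of Hopf links. A Hopf link has long fillings that
return $S^3$, so these components disappear from the final knot. The
formula is encoded in how they link one another in cyclic covers of the
complement of one further component.

In Section \ref{sec:init}, we construct the augmented link and estimate
Heegaard genus before the Hopf links are filled. In Section
\ref{sec:filling}, we recall results on long Dehn fillings and check
that they apply. Section \ref{sec:estimate} combines these to prove the
theorems. A cut and paste lemma is proved in the appendix.

\section{Initial Topological Estimates}\label{sec:init}

\subsection{Formulas and colorings}

A \emph{formula} will mean a list of clauses, each consisting of three
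literals, with repetition allowed. An assignment \emph{satisfies} a
clause if it makes the three literals neither all true nor all false.
The formula is \emph{connected} if the incidence graph of its variables
and clauses is connected.

We use the following standard form of the PCP theorem \cite{almss, py}.

\begin{theorem}\label{thm:pcp}
There are constants $d\geq 1$ and $0<\epsilon_0<1$ such that, among
connected formulas in which each variable occurs at most $d$ times, it
is NP--hard to distinguish satisfiable formulas from those for which
every assignment fails at least a fraction $\epsilon_0$ of the clauses.
\end{theorem}

To obtain this from the version for 3--SAT, replace $a\vee b\vee c$ by
the clauses $(a,b,s)$ and $(\neg s,c,z)$, where $s$ is new and $z$ is
common to all clauses. Bound the number of occurrences by the expander
construction of \cite{py}, writing an equality $u=v$ as $(u,u,\neg v)$.
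Finally, connect the formula by clauses $(u,v,w)$ with $w$ new.

Fix such a formula $\Phi$, with $k$ clauses. Add a second copy of each
clause with all three literals negated. Let $I$ be the set of
occurrences of literals in the resulting list, so that $I$ has $m=6k$
elements.

We partition $I$ into \emph{blocks} in three ways. The blocks of type 1
are the $2k$ clauses. Next, arrange the occurrences of each variable in
a cycle, alternately positive and negative. Consecutive pairs in these
cycles are blocks, alternately of types 2 and 3. Every element of $I$
lies in exactly one block of each type.

\begin{lemma}\label{lemma:color}
If $\Phi$ is satisfiable, then $I$ has a 2--coloring with no
monochromatic block. If $I$ has a 2--coloring with at most $b$
monochromatic blocks, then some assignment fails at most $db$ clauses
of $\Phi$.
\end{lemma}

\begin{proof}
For the first statement, color each occurrence by its truth value. For
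the second, call a variable bad if one of its pairs is monochromatic.
Around the cycle of any other variable the colors alternate, so they
are the truth values of its occurrences for one value of that variable.
Choose these values, and set the bad variables arbitrarily. A clause
that fails is monochromatic or contains a bad variable.
\end{proof}

Order each block cyclically, and draw an \emph{arrow} from each element
to the next. An arrow has the type of its block. There are $3m$ arrows,
and each $i\in I$ has one outgoing and one incoming arrow of each type.

\subsection{The augmented link \boldmath{$L$}}\label{sec:link}

Set $p_1=7$, $p_2=13$, $p_3=19$, and $P=p_1p_2p_3$. Each arrow $e$ will
carry an integer \emph{weight} $a_e$, with $1\leq a_e\leq P$. The
weights are chosen in Section \ref{sec:genus}, and until then they are
arbitrary. We first build a link in a handlebody from two kinds of
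pieces.

\smallskip\noindent\emph{Balls.}
For each $i\in I$, take a ball $B_i$ with six disjoint \emph{gluing
discs} centered along its equator. Each disc has two marked points on
the equator. Call three consecutive discs $x$--discs, and the other
three $y$--discs. Join the $x$--discs cyclically by three arcs in the
equatorial plane, so that the arcs outline a flat disc with three
prongs. Do the same for the $y$--discs. Then clasp the two arcs which
face each other across the center of $B_i$, creating two crossings.

The clasp can be undone by moving endpoints. Thus the exterior of the
six arcs is a handlebody, and its fundamental group is carried by the
punctured sphere $\partial B_i$.

\smallskip\noindent\emph{Gates.}
For each arrow $e$, take a solid torus $Q_e=R\times[0,1]$, where $R$ is
a disc with one \emph{hole}. Choose disjoint gluing discs $D,D'$ in
$R\times\{1\}$, each with two marked points. Begin with arcs
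$\alpha,\alpha'$ hanging from $D,D'$, each made of two vertical strands
joined near the bottom. Now replace one vertical strand of $\alpha$ by
a descending strand whose projection to $R$ is the loop
\begin{equation}\label{eqn:word}
\nu^{a_e}\,h\,\nu^{-a_e}\,h^{-1}.
\end{equation}
Here $\nu$ is a lasso around one strand of $\alpha'$, and $h$ is a
lasso around the hole which avoids the flat disc spanned by $\alpha'$.

The four strands form a braid. So again the exterior of the arcs is a
handlebody, with fundamental group carried by the punctured boundary.
If the hole is plugged, the word (\ref{eqn:word}) becomes trivial, and
so does the braid.

\smallskip
For each arrow $e\colon i\to j$, glue the disc $D$ of $Q_e$ to an
$x$--disc of $B_i$, and glue $D'$ to a $y$--disc of $B_j$, matching
marked points and using each disc once. The result is a handlebody $H$.
The arcs close up to form a link $U\subset H$, with components $x_i$
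and $y_i$ for each $i\in I$. Note the following properties.

\begin{itemize}
\item Every component of $U$ is null--homotopic in $H$.
\item The components $y_j$ bound disjoint discs $\Delta_j$ in $H$. The
disc $\Delta_j$ is pierced by $x_j$ at the clasp, and by $x_i$ in the
gate of each arrow $i\to j$, but nowhere else.
\item When the holes are plugged, the pairs $x_i\cup y_i$ become Hopf
links lying in disjoint balls.
\end{itemize}

Next we embed $H$ in $S^3$. There are $4m$ pieces and $6m$ gluings.
With the holes plugged, the pieces glued along a spanning tree form a
ball. Place this ball along the binding of an open book, and make each
of the other $2m+1$ gluings by a tube in its own page. Then unplug the
$3m$ holes. Now $H$ is an unknotted handlebody of genus
$$r=5m+1.$$
The complementary handlebody $H'$ contains $r$ disjoint discs, one for
each tube and one plugging each hole. These are dual to $r$ disjoint
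discs in $H$.

Let $\Theta$ be a planar trivalent graph consisting of a tree with $r$
leaves and an outer cycle through the leaves. This graph is
3--edge--connected. It has $3r-3$ edges and $r$ inner faces, and each
inner face has exactly one \emph{outer edge}. Identify $H'$ with a
regular neighborhood of $\Theta$, so that our discs in $H$ are the
inner faces and our discs in $H'$ are cross sections of the outer
edges.

Let $K_0\subset H'$ be the boundary of a thin neighborhood of $\Theta$
in its plane. It consists of $r+1$ circles, and we orient them all
counterclockwise. Two strands of $K_0$ run along each edge of $\Theta$.
They are parallel along outer edges, and antiparallel along the others.
In particular, the loop $h$ of any gate satisfies
\begin{equation}\label{eqn:hole}
\lk(h,K_0)=\pm2.
\end{equation}

The cross section of $H'$ at an edge of $\Theta$ is a \emph{crossing
disc}, punctured twice by $K_0$. Its boundary is a \emph{crossing
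circle}. The crossing circles cut $\partial H$ into pairs of pants. We
define $L$ to be the union of $K_0$, $U$, and all the crossing circles.

Each step above either inserts one of finitely many tangles or routes
polynomially many arcs through pages. Thus a diagram of $L$ can be
drawn in time polynomial in $k$.

\subsection{Dehn filling on \boldmath{$S^3-L$}}\label{sec:twist}

We pass from $L$ to a knot in two stages. First let $n$ be a positive
multiple of $P$. Insert a twist region with $6n+3$ crossings into $K_0$
at each outer edge, and one with $2n$ crossings at each other edge.
Then delete the crossing circles. The twists at outer edges join each
inner circle of $K_0$ to the outer circle, so $K_0$ becomes an oriented
knot $J\subset H'$. Let $X$ denote the exterior of $J\cup U$.

For $s=1,2,3$, choose $t_s\in\FF_{p_s}$ such that $-t_s$ has
multiplicative order three. Define a character on $\pi_1(S^3-J)$, and
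hence on $\pi_1(X)$, by
$$\chi_s(\gamma)=t_s^{\lk(\gamma,J)}.$$
For loops in $H$, linking numbers with $J$ and with $K_0$ agree. So
$\chi_s(h)\neq1$ for every gate, by (\ref{eqn:hole}). We write
$H^*(\,\cdot\,;\chi_s)$ for cohomology with coefficients in $\FF_{p_s}$
twisted by $\chi_s$.

\begin{lemma}\label{lemma:J}
There are $r$ arcs attached to $J$ such that $H'$ is obtained from a
neighborhood of $J$ and these arcs by adding one 2--handle. Moreover,
$\dim H^1(S^3-J;\chi_s)\geq r$ for each $s$.
\end{lemma}

\begin{proof}
The knot $J$ bounds a twisted ribbon with core $\Theta$, and $H'$ is a
neighborhood of this ribbon. The cocores of the $r$ outer bands cut the
ribbon into a disc. This gives the first statement.

Cocycles for $\chi_s$ correspond to colorings of the arcs of a diagram
by elements of $\FF_{p_s}$, where the meridian of an arc with color $c$
acts on the affine line by $z\mapsto t_s(z-c)+c$. The $r+1$ circles of
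$K_0$ may be colored arbitrarily. A crossing of parallel strands acts
on their two colors linearly, with eigenvalues $1$ and $-t_s$. So
$6n+3$ crossings act trivially. A full twist of antiparallel strands
adds a fixed multiple of the difference of the colors to both. So $n$
full twists act trivially, as $p_s$ divides $n$. Thus every coloring of
$K_0$ gives a coloring of $J$. Coboundaries account for one dimension.
\end{proof}

In the second stage we fill $U$. The exterior of the Hopf link
$x_i\cup y_i$ is $T^2\times[0,1]$. Let $\mu,\lambda$ be the meridian
and longitude of $x_i$, which are respectively the longitude and
meridian of $y_i$. For an integer $q\geq2$, fill $x_i$ and $y_i$ along
\begin{equation}\label{eqn:slopes}
\sigma=(q^2+1)\mu+q\lambda
\quad\mbox{and}\quad
\sigma'=(q^3+2q)\mu+(q^2+1)\lambda,
\end{equation}
respectively. Do this for every $i$.

\begin{lemma}\label{lemma:K}
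The filled manifold is the exterior of a knot $K$ in $S^3$. A diagram
of $K$ can be drawn in time polynomial in $k$, $n$ and $q$.
\end{lemma}

\begin{proof}
The classes $\sigma,\sigma'$ are the images of $\mu,\lambda$ under
$$\begin{pmatrix}1&q\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\q&1\end{pmatrix}
\begin{pmatrix}1&q\\0&1\end{pmatrix}.$$
Each factor is realized by $q$ full twists along a disc bounded by
$x_i$ or $y_i$. Since the Hopf links are split from one another, the
filling returns $S^3$, and $K$ is obtained from $J$ by three rounds of
twisting at each pair.

Undoing the braids in the plugged gates gives spanning discs that are
disjoint for distinct pairs. These meet $J$ only in the holes, a
bounded number of times in each. A round of twisting multiplies the
number of strands through the discs by $O(q)$, and there are only three
rounds.
\end{proof}

\subsection{Decomposition of \boldmath{$S^3-L$}}

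Call a 3--manifold \emph{atoroidal} if every incompressible torus in it
is boundary parallel. The following lemma is proved in the appendix.

\begin{lemma}\label{lemma:glue}
Let $M\subset S^3$ be a compact 3--manifold, and let $S$ be a disjoint
union of properly embedded pairs of pants cutting $M$ into irreducible,
atoroidal pieces. Suppose that for each piece $N$, the curves of
$\partial S$ on $\partial N$ satisfy the following.
\begin{enumerate}
\item[(a)] Each is essential in $N$, and bounds a disc in
$S^3-{\rm int}(N)$.
\item[(b)] Two of them cobound an annulus in $N$ only if they cobound
an annulus in $\partial N$.
\item[(c)] None is joined by an annulus in $N$ to a torus component of
$\partial N$.
\end{enumerate}
Then $M$ is irreducible and atoroidal.
\end{lemma}

In our applications, the curves are meridians, boundaries of gluing
discs, or crossing circles. The discs required in (a) are then evident.

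\begin{prop}\label{prop:L}
The link $L$ is hyperbolic.
\end{prop}

\begin{proof}
Let $Y$ be the exterior of $U$ in $H$. Cut $Y$ along the twice
punctured gluing discs. The pieces are handlebodies, so they are
irreducible and atoroidal, and (c) is vacuous.

In the piece coming from $B_i$, the meridians of the six arcs form a
basis for first homology. The boundaries of the gluing discs are
differences of these meridians. All twelve classes are nonzero and
distinct up to sign. Hence (a) and (b) hold.

In the piece coming from $Q_e$, the meridians of $\alpha$ and $\alpha'$
are homologically independent, while $\partial D$ and $\partial D'$ are
null--homologous. It remains to show that $\partial D$ and
$\partial D'$ are essential and do not cobound an annulus. Close up
$\alpha$ and $\alpha'$ in their gluing discs, and lift to the infinite
cyclic cover of $Q_e$. By (\ref{eqn:word}), a lift of $\alpha$ has
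linking numbers $a_e$ and $-a_e$ with two different lifts of $\alpha'$.
If $\partial D$ or $\partial D'$ bounded a disc in the piece, then one
arc would lie in a ball missing the other, and all these linking
numbers would vanish. If they cobounded an annulus, then both arcs
would lie in a ball in $Q_e$, and at most one linking number would be
nonzero. So (a) and (b) hold, and $Y$ is irreducible and atoroidal by
Lemma \ref{lemma:glue}.

Now cut the exterior of $L$ along the punctured crossing discs and the
pairs of pants in $\partial H$. One piece is a copy of $Y$. Each of the
others is a ball about a vertex of $\Theta$, with three trivial arcs
removed. In such a piece the three meridians and their three
differences are nonzero and distinct up to sign, so the hypotheses
hold.

In $Y$, the curves to be checked are the meridians of the edges of
$\Theta$. Since $\Theta$ is 3--edge--connected, their homology classes
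are nonzero and distinct up to sign. This gives (a) and (b). They have
linking number zero with every component of $U$. On the other hand, a
push--off of any essential curve on the torus about $x_i$ or $y_i$ has
nonzero linking number with $x_i$ or with $y_i$. This gives (c).

Thus the exterior of $L$ is irreducible and atoroidal. It has more than
three boundary tori, so it is not Seifert fibered. By Thurston's
theorem \cite{thurston}, it is hyperbolic.
\end{proof}

\subsection{Genus estimates for \boldmath{$X$}}\label{sec:genus}

Set
$$g_0=r+m+1=36k+2.$$
We begin with the upper bound, which holds for any weights. We use the
standard fact that if $W$ is compact, orientable and irreducible, and a
component $F$ of $\partial W$ carries $\pi_1(W)$, then $W$ is a
compression body with outer boundary $F$. This follows by applying
\cite[Theorem 10.2]{hempel} to the complement of the characteristic
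compression body of $F$ \cite{bonahon}.

\begin{prop}\label{prop:upper}
If $I$ has a 2--coloring with no monochromatic block, then $X$ has a
Heegaard surface of genus $g_0$.
\end{prop}

\begin{proof}
Call the colors $+$ and $-$. Set $(u_i,v_i)=(x_i,y_i)$ if $i$ has color
$+$, and $(u_i,v_i)=(y_i,x_i)$ otherwise. Let $\tau_i$ be a vertical
arc in $B_i$ from the upper hemisphere down to an unclasped arc of
$u_i$. Let $W$ be the exterior in $H$ of $U$ and the arcs $\tau_i$. Its
boundary consists of a surface $F$ of genus $r+m$, and $m$ tori about
the $v_i$. We will show that $F$ carries $\pi_1(W)$.

Call a path in $W$ with endpoints on $F\cap\partial H$ \emph{known} if
it is homotopic into $F$, fixing endpoints. Each gluing disc contains
two meridional loops, based on its boundary. Their product is the
boundary curve, which lies in $F$. So if one is known, so is the other.
Meridional loops at the two ends of an unclasped arc are conjugate by a
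path in $F$. Thus if one meridional loop on the three gluing discs of a
component of $U$ is known, then all six are. In this case we call the
component known.

Each $u_i$ is known, since its meridians next to $\tau_i$ lie in $F$.
By van Kampen's theorem and our description of the pieces, $\pi_1(W)$
is generated by paths in $F\cap\partial H$ and the meridional loops on
the gluing discs. So it suffices to show that each $v_i$ is known. Note
also that if both components entering a gate are known, then every loop
in that gate is known.

Suppose the three components which share a gate with $u_i$ are known.
The surface $F$ contains a loop running down $\tau_i$, once along
$u_i$, and back up $\tau_i$. Write it as the product of its passages
along unclasped arcs, through the three gates, and through the clasp.
All factors but the one from the clasp are known, so that one is known
too. In the Wirtinger presentation for $B_i$, it is a meridian of the
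strand of $v_i$ which crosses over $u_i$. This strand reaches a gluing
disc with no further undercrossing. Hence $v_i$ is known.

It remains to order these deductions. If $i$ has color $+$, the gates
on $u_i$ are those of the arrows $i\to j$, and the other component in
such a gate is $y_j$. This is $u_j$ unless $j$ also has color $+$.
Similarly, if $i$ has color $-$, then $v_i$ depends only on those $v_j$
for which there is an arrow $j\to i$ and $j$ has color $-$.

No arrow of type 2 or 3 has ends of the same color, and each block of
type 1 contains exactly one such arrow. So these arrows are pairwise
disjoint. For each, the deduction can be made first at one end and then
at the other. At every other $i$ it can be made at once. Thus $F$
carries $\pi_1(W)$.

A sphere in $W\subset S^3$ which did not bound a ball would separate
$F$ from some $v_i$, and then $H_1(F)\to H_1(W)$ would not be onto. So
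$W$ is irreducible, and is a compression body.

Finally, consider a neighborhood of $J$, the $r$ arcs of Lemma
\ref{lemma:J}, and all the $u_i\cup\tau_i$, with the $\tau_i$ attached
away from the 2--handle of that lemma. This is a handlebody of genus
$r+1+m$, and its intersection with $X$ is a compression body. The rest
of $X$ is $W$ with one 1--handle added, which is also a compression
body.
\end{proof}

We now choose the weights. Fix $s$, and write $\chi=\chi_s$ and
$t=t_s$. Choose a base point on $\partial H$, and a path in $H$ from it
to the clasp in each $B_j$.

For a based loop $\gamma$ in $X$, let $z_j(\gamma)$ be the sum of
$\pm\chi(\gamma')$ over the points of $\gamma\cap\Delta_j$. The sign is
that of the intersection. The loop $\gamma'$ follows $\gamma$ to the
point, and returns through $\Delta_j$ and the chosen path. Because
$\Delta_j$ is a disc in $S^3-J$, this is well defined, and $z_j$ is a
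cocycle:
$$z_j(\gamma_1\gamma_2)=z_j(\gamma_1)+\chi(\gamma_1)z_j(\gamma_2).$$

The character $\chi$ is trivial on the torus about each component of
$U$, so $z_j$ restricts to a homomorphism on each. It is nonzero on the
meridian of $y_j$. It vanishes on the other meridians of $U$, and on
the longitude of $y_i$ for $i\neq j$.

Consider the longitude $\lambda_i$ of $x_i$, based by the chosen path.
The clasp contributes $\pm1$ to $z_i(\lambda_i)$, and we orient
$\Delta_i$ so that this is $1$. A gate $e\colon i\to j$ contributes to
$z_j(\lambda_i)$ a power of $t$ times
$$z_j(\nu^{a_e}h\nu^{-a_e}h^{-1})=a_e\,(1-\chi(h))\,z_j(\nu).$$
Therefore
\begin{equation}\label{eqn:linking}
z_j(\lambda_i)=\delta_{ij}+\sum_{e\colon i\to j}a_e\,\kappa_e^{(s)},
\qquad \kappa_e^{(s)}=\pm\, t^{\,l_e}(1-t^{\pm2})\neq0.
\end{equation}
The signs and the integer $l_e$ come from linking numbers of explicit
loops with $K_0$. They can be computed in polynomial time, and do not
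depend on the weights or on $n$.

For an arrow $e$ of type $s$, use the Chinese remainder theorem to
choose $a_e$ so that
\begin{equation}\label{eqn:weights}
a_e\,\kappa_e^{(s)}=-1 \mbox{ in } \FF_{p_s},
\qquad a_e\equiv0 \pmod{P/p_s}.
\end{equation}

\begin{prop}\label{prop:lower}
If $X$ has a Heegaard surface of genus $g$, then $g\geq g_0$, and $I$
has a 2--coloring with at most $6(g-g_0)$ monochromatic blocks.
\end{prop}

\begin{proof}
Color $i$ by the side of the surface on which $y_i$ lies. Fix a type
$s$, and let $\chi=\chi_s$.

For a block $\beta$ of type $s$, put $z_\beta=\sum_{j\in\beta}z_j$. By
(\ref{eqn:weights}), only arrows of type $s$ contribute to
(\ref{eqn:linking}). If $i\in\beta$, exactly one of these leaves $i$,
and it ends in $\beta$, so $z_\beta(\lambda_i)=1-1=0$. If
$i\notin\beta$, none runs from $i$ into $\beta$, so again
$z_\beta(\lambda_i)=0$. Thus $z_\beta$ vanishes on the torus about
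every component of $U$, except the $y_j$ with $j\in\beta$.

Consider one side of the Heegaard surface, and let $A$ be the union of
the boundary tori of $X$ on that side. Suppose $a$ of these surround
components of $U$. Let $b$ be the number of blocks of type $s$ whose
components $y_j$ all lie on the other side.

If $A$ is nonempty, $X$ is built from $A\times[0,1]$ with $g-1$ handles
of index one, and further handles of higher index. If $A$ is empty, it
is built with one 0--handle and $g$ handles of index one, and $\chi$ is
nontrivial. In either case,
$$\dim H^1(X,A;\chi)\leq g-1.$$

Now $H^0(X;\chi)=0$, and the torus about $J$ has no twisted cohomology.
So the exact sequence of the pair gives
$$\dim H^1(X,A;\chi)=a+\dim\ker\big(H^1(X;\chi)\to H^1(A;\chi)\big).$$
The group $H^1(S^3-J;\chi)$ injects into $H^1(X;\chi)$, because
$\pi_1(X)$ maps onto $\pi_1(S^3-J)$. Its image lies in the kernel
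above, because the components of $U$ are null--homotopic in $S^3-J$.
The kernel also contains $b$ of the classes $z_\beta$. Evaluating on
meridians of the $y_j$ shows that these are independent modulo
$H^1(S^3-J;\chi)$. By Lemma \ref{lemma:J},
$$g-1\geq a+r+b.$$

Add this to the same inequality for the other side. The two values of
$a$ sum to $2m$. The two values of $b$ sum to the number $b_s$ of
monochromatic blocks of type $s$. Hence $2(g-1)\geq 2m+2r+b_s$, that
is, $b_s\leq2(g-g_0)$. Sum over the three types.
\end{proof}

\section{Long Dehn Fillings}\label{sec:filling}

\subsection{Hyperbolic Dehn filling}

So far we have estimated the genus of $X$. To transfer the estimates to
$K$, we need $X$ to be hyperbolic and the slopes (\ref{eqn:slopes}) to
be long, with $n$ and $q$ of only polynomial size.

Give each cusp of a hyperbolic link complement the horospherical
neighborhood on which the shortest slope has length one. By the
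Shimizu--Leutbecher lemma, these neighborhoods are embedded and
disjoint. Each cusp torus has area at least $\sqrt3/2$. All lengths
below are measured on these tori.

\begin{lemma}\label{lemma:lengths}
Suppose a hyperbolic link has a diagram with $c$ crossings. Then the
longitude $\lambda$ of each component has length at most $12c$. If the
component has nonzero linking number with another, its meridian $\mu$
also has length at most $12c$. Whenever both bounds hold, the class
$a\mu+b\lambda$ has length at least $\max(|a|,|b|)/(24c)$.
\end{lemma}

\begin{proof}
Apply Seifert's algorithm to one component, with the discs hanging
below the projection plane. The rest of the link punctures this surface
at most $c$ times, so the punctured surface has $-\chi\leq2c$. Replace
it by an essential surface of least Thurston norm in its homology
class. The new surface has a boundary curve which is a longitude of the
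given component, and one which is a meridian of each component linking
it. The boundary of an essential surface has total length at most
$6|\chi|$ \cite{agol, lackenby:word}. This gives the upper bounds.

The parallelogram spanned by $a\mu+b\lambda$ and $\lambda$ has area at
least $|a|/2$. So $a\mu+b\lambda$ has length at least $|a|/(24c)$. The
argument for $b$ is the same.
\end{proof}

The \emph{normalized length} of a slope is its length divided by the
square root of the area of the cusp torus. The next theorem is due to
Hodgson and Kerckhoff \cite{hk:shape}; see also \cite{fps}.

\begin{theorem}\label{thm:hk}
Choose slopes on some of the cusps of a finite volume hyperbolic
3--manifold, with normalized lengths $\widehat L_j$. If
$\sum_j\widehat L_j^{-2}\leq 1/60$, then the Dehn filling along these
slopes is hyperbolic.
\end{theorem}

\begin{prop}\label{prop:X}
Let $c_0$ be the number of crossings in our diagram of $L$. If
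$n\geq 12c_0+90r$, then the interior of $X$ is hyperbolic.
\end{prop}

\begin{proof}
The punctured crossing discs are totally geodesic in $S^3-L$. Cutting
along one and regluing with a half twist preserves the hyperbolic
structure \cite{adams}. On the cusp of the crossing circle, it shears
the torus by half a longitude. Do this at each outer edge. Then $X$ is
a Dehn filling of the resulting manifold along the crossing circles.

Scale the cusp of a crossing circle in $S^3-L$ so that its longitude is
the complex number $1$, and write its meridian as $\xi+i\eta$. The
circle links a component of $K_0$ once, so $|\xi|\leq12c_0$ by Lemma
\ref{lemma:lengths}. If $N$ crossings are inserted here, the filling
slope is $\xi\pm N/2+i\eta$, on a torus of area $|\eta|$. As in
\cite{purcell:volumes}, we can bound its normalized length without
knowing $\eta$:
$$\widehat L^2=\frac{(\xi\pm N/2)^2+\eta^2}{|\eta|}
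\geq 2\,|\xi\pm N/2|\geq N-24c_0\geq180r.$$
There are fewer than $3r$ crossing circles, so Theorem \ref{thm:hk}
applies.
\end{proof}

\subsection{Change of genus}

A Heegaard surface remains a Heegaard surface after Dehn filling, so
filling cannot raise genus. Moriah and Rubinstein \cite{mr}, and Rieck
and Sedgwick \cite{rs}, showed that sufficiently generic fillings do
not lower it. We need the explicit version of Futer and Purcell
\cite[Theorem 1.1]{fp:heegaard}. A \emph{longitude of a slope} is any
slope meeting it exactly once.

\begin{theorem}\label{thm:fp}
Let $X$ be an orientable hyperbolic 3--manifold. Choose disjoint
horospherical neighborhoods of some of its cusps, and a slope on each.
Let $\Sigma$ be a Heegaard surface of genus $g\geq1$ for the filled
manifold. If each slope, and the shortest longitude of each slope, has
length greater than $2\pi(2g-1)$, then $\Sigma$ is isotopic to a
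Heegaard surface for $X$.
\end{theorem}

\begin{prop}\label{prop:K}
Suppose $X$ is hyperbolic, and $J\cup U$ has a diagram with $c_1$
crossings. If $q\geq700\,c_1g_0$, then $K$ is hyperbolic, and every
Heegaard surface of genus at most $2g_0$ for its exterior is isotopic
to a Heegaard surface for $X$.
\end{prop}

\begin{proof}
The longitudes of $\sigma$ are the classes $\pm(q\mu+\lambda)+j\sigma$,
and those of $\sigma'$ are $\pm\sigma+j\sigma'$, for integers $j$. In
all of these, and in $\sigma$ and $\sigma'$, the coefficient of $\mu$
has absolute value at least $q$. Since $x_i$ and $y_i$ link once, Lemma
\ref{lemma:lengths} applies to both. So all these slopes have length at
least
$$\frac{q}{24c_1}>8\pi g_0.$$
Then $K$ is hyperbolic by the 6--theorem \cite{agol, lackenby:word},
and Theorem \ref{thm:fp} gives the rest.
\end{proof}

\section{The Tunnel Number Estimate}\label{sec:estimate}

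We now fix the parameters and assemble the proof. Given $\Phi$,
construct $L$ with the weights (\ref{eqn:weights}). Let $n$ be the
least multiple of $P$ allowed by Proposition \ref{prop:X}, and draw
$J\cup U$. Let $q=700\,c_1g_0$, and draw $K$. Each of $c_0$, $n$, $c_1$
and $q$ is polynomial in $k$. So by Lemma \ref{lemma:K}, the whole
construction takes polynomial time. By Proposition \ref{prop:K}, the
knot $K$ is hyperbolic.

Let $g=t(K)+1$ be the Heegaard genus of its exterior. If $g\leq2g_0$,
then $X$ has a Heegaard surface of genus $g$. By Proposition
\ref{prop:lower} and Lemma \ref{lemma:color}, we then have $g\geq g_0$,
and some assignment fails at most $6d(g-g_0)$ clauses of $\Phi$.

Suppose $\Phi$ is satisfiable. By Lemma \ref{lemma:color} and
Proposition \ref{prop:upper}, the manifold $X$ has a Heegaard surface
of genus $g_0$. Hence so does the exterior of $K$, and $g=g_0$.

Suppose instead that every assignment fails at least $\epsilon_0k$
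clauses. Then either $g>2g_0$ or $6d(g-g_0)\geq\epsilon_0k$. In both
cases,
\begin{equation}\label{eqn:gap}
g\geq g_0+\frac{\epsilon_0k}{6d}.
\end{equation}

Recall that $g_0=36k+2\leq38k$. Together with Theorem \ref{thm:pcp},
this proves Theorem \ref{thm:main}, with $\epsilon=\epsilon_0/(230d)$.
We record what has been shown.

\begin{theorem}
From a connected formula with $k$ clauses, in which each variable
occurs at most $d$ times, one can construct in polynomial time a
diagram of a hyperbolic knot $K$ in $S^3$ with the following
properties. If the formula is satisfiable, then $t(K)=36k+1$. If every
assignment fails at least $\epsilon_0k$ clauses, then
$$t(K)\geq 36k+1+\frac{\epsilon_0k}{6d}.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $c_2$ be the number of crossings in our diagram of $K$. The
longitude of $K$ has length at most $12c_2$, by Lemma
\ref{lemma:lengths}. Its meridian has length at most $6$, by the
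6--theorem. Fill $K$ along the slope $\sigma$ of (\ref{eqn:slopes}),
now with $q=700\,c_2g_0$, and call the result $M$. A triangulation of
$M$ can be built from the diagram in polynomial time.

As in Proposition \ref{prop:K}, this slope and all its longitudes are
longer than $8\pi g_0$. So $M$ is hyperbolic, by the 6--theorem and
geometrization. By Theorem \ref{thm:fp}, its Heegaard genus equals that
of the exterior of $K$ whenever either is at most $2g_0$. Thus the
genus of $M$ is $g_0$ when $\Phi$ is satisfiable, and satisfies
(\ref{eqn:gap}) when every assignment fails at least $\epsilon_0k$
clauses.
\end{proof}

\section{Appendix}\label{sec:appendix}

Here we prove Lemma \ref{lemma:glue}.

Every essential simple closed curve in a pair of pants is parallel to a
boundary curve. So by (a), the surface $S$ is incompressible in each
piece, and hence in $M$. Since the pieces are irreducible, so is $M$.

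Let $T$ be an incompressible torus in $M$, isotoped to meet $S$
minimally. If $T$ misses $S$, it lies in an atoroidal piece, and is
boundary parallel. Otherwise, $S$ cuts $T$ into annuli, whose boundary
curves are parallel in $S$ to curves of $\partial S$.

Let $A$ be one of these annuli, lying in a piece $N$. We claim that $A$
is boundary parallel in $N$. By (b), $\partial A$ bounds an annulus
$A'\subset\partial N$. Push the torus $A\cup A'$ into the interior of
$N$. By (c), it is not parallel to a torus of $\partial N$, so it is
compressible. It does not lie in a ball, because the core of $A'$ is
essential. So $A\cup A'$ bounds a solid torus $V$ in $N$.

The core of $A'$ winds around $V$ some number $w\geq1$ of times. By
(a), it bounds a disc outside $N$. The union of $V$ and a neighborhood
of this disc is a punctured lens space in $S^3$, with fundamental group
of order $w$. Hence $w=1$, and $A$ is parallel to $A'$.

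If some such $A'$ lay in $S$, an innermost one could be used to reduce
$T\cap S$. So every $A'$ consists of an annulus in $\partial M$ and two
collars in $S$. The innermost regions of parallelism then fit together
along these collars, forming a product region between $T$ and a torus
of $\partial M$. Thus $T$ is boundary parallel. \qed

\begin{thebibliography}{99}

\bibitem{adams}
C.~Adams, \emph{Thrice-punctured spheres in hyperbolic 3--manifolds},
Trans. Amer. Math. Soc. \textbf{287} (1985), 645--656.

\bibitem{agol}
I.~Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol.
\textbf{4} (2000), 431--449.

\bibitem{aht}
I.~Agol, J.~Hass, and W.~Thurston, \emph{The computational complexity
of knot genus and spanning area}, Trans. Amer. Math. Soc. \textbf{358}
(2006), 3821--3850.

\bibitem{almss}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy, \emph{Proof
verification and the hardness of approximation problems}, J. ACM
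\textbf{45} (1998), 501--555.

\bibitem{bds}
D.~Bachman, R.~Derby-Talbot, and E.~Sedgwick, \emph{Computing Heegaard
genus is NP--hard}, A Journey Through Discrete Mathematics, Springer,
2017, 59--87.

\bibitem{bonahon}
F.~Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{16} (1983), 237--270.

\bibitem{fp:heegaard}
D.~Futer and J.~S. Purcell, \emph{Explicit Dehn filling and Heegaard
splittings}, Comm. Anal. Geom. \textbf{21} (2013), 625--650.

\bibitem{fps}
D.~Futer, J.~S. Purcell, and S.~Schleimer, \emph{Effective bilipschitz
bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022),
1077--1188.

\bibitem{hempel}
J.~Hempel, \emph{3--Manifolds}, Ann. of Math. Studies 86, Princeton
University Press, 1976.

\bibitem{hk:shape}
C.~Hodgson and S.~Kerckhoff, \emph{The shape of hyperbolic Dehn surgery
space}, Geom. Topol. \textbf{12} (2008), 1033--1090.

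\bibitem{kt}
D.~Koenig and A.~Tsvietkova, \emph{NP--hard problems naturally arising
in knot theory}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021),
420--441.

\bibitem{lackenby:word}
M.~Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math.
\textbf{140} (2000), 243--282.

\bibitem{lackenby:algorithm}
M.~Lackenby, \emph{An algorithm to determine the Heegaard genus of
simple 3--manifolds}, Algebr. Geom. Topol. \textbf{8} (2008), 911--934.

\bibitem{lackenby:hard}
M.~Lackenby, \emph{Some conditionally hard problems on links and
3--manifolds}, Discrete Comput. Geom. \textbf{58} (2017), 580--595.

\bibitem{mrst}
A.~de~Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer, \emph{The
unbearable hardness of unknotting}, Adv. Math. \textbf{381} (2021),
107648.

\bibitem{mss}
A.~de~Mesmay, M.~Schaefer, and E.~Sedgwick, \emph{Link crossing number
is NP--hard}, J. Knot Theory Ramifications \textbf{29} (2020), 2050043.

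\bibitem{mr}
Y.~Moriah and H.~Rubinstein, \emph{Heegaard structures of negatively
curved 3--manifolds}, Comm. Anal. Geom. \textbf{5} (1997), 375--412.

\bibitem{py}
C.~Papadimitriou and M.~Yannakakis, \emph{Optimization, approximation,
and complexity classes}, J. Comput. System Sci. \textbf{43} (1991),
425--440.

\bibitem{purcell:volumes}
J.~S. Purcell, \emph{Volumes of highly twisted knots and links},
Algebr. Geom. Topol. \textbf{7} (2007), 93--108.

\bibitem{rs}
Y.~Rieck and E.~Sedgwick, \emph{Persistence of Heegaard structures
under Dehn filling}, Topology Appl. \textbf{109} (2001), 41--53.

\bibitem{thurston}
W.~Thurston, \emph{Three dimensional manifolds, Kleinian groups and
hyperbolic geometry}, Bull. Amer. Math. Soc. \textbf{6} (1982),
357--381.

\bibitem{tt}
S.~Tillmann and A.~Tsvietkova, \emph{Moving between 3--manifold
triangulations is NP--hard}, arXiv:2606.14413.

\end{thebibliography}

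\end{document}
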